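\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\immerses{\looparrowright}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of coherence for\\ one-relator groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Louder--Wilton and Wise that $F/\ncl{w^n}$ is coherent for $n>1$. It quotes only two facts, both about free groups: they are bi-orderable, and their finitely generated subgroups are represented by finite graphs.
\end{abstract}

\section{Introduction}

\begin{definition}
A group is called \emph{coherent} when each of its finitely generated subgroups admits a finite presentation.
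\end{definition}

Baumslag asked in 1974 whether one-relator groups have this property \cite{Bau}. The case with torsion was settled by Louder and Wilton \cite{LW20} and, independently, by Wise \cite{Wi22}. The purpose of this note is to reprove their theorem from first principles.

\begin{theorem}\label{thm: main}
Let $F$ be a free group, $w\in F$ and $n>1$. Then $G=F/\ncl{w^n}$ is coherent.
\end{theorem}

Both original proofs pass to a torsion-free subgroup of finite index, and both apply the $w$-cycles theorem, which was conjectured in \cite{Wi05} and proved in \cite{HW,LW17}. The argument of \cite{LW20} then uses Scott's lemma \cite{Sco}, the Grushko decomposition, reduced van Kampen diagrams and a direct limit of folded 2-complexes. Howie and Short extended this approach to one-relator products \cite{HS}. Two later proofs give more, at the price of deeper tools. Kielak and Linton deduce from virtual specialness that $G$ is virtually free-by-cyclic \cite{KL}, so that \cite{FH} applies. Jaikin-Zapirain and Linton answer Baumslag's question in full, using Hughes-free division rings and the Magnus hierarchy \cite{JL}.

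We use none of these results, nor any other theorem about one-relator groups. The plan of bounding the size of a complex by counting $w$-cycles, and then applying the pigeonhole principle, is that of \cite{Wi05,LW20,Wi22}. Three changes make it short.
\begin{enumerate}[(1)]
\item We compare the cyclic permutations of $w$ in a bi-ordering of $F$. This yields at once the \emph{stacking} that is built in \cite{LW17} by a tower argument. The count that follows is the one in \cite{LW17}, inspired there by \cite{DH}, except that we keep an error term. (The underlying fact that the cosets of a maximal cyclic subgroup of $F$ can be invariantly ordered is known; see \cite{ADS}, and \cite{LNV} for centralizers in general.)
\item We compute homology modulo a prime dividing $n$. Torsion in a subgroup is then harmless, and no finite cover is needed.
\item We choose a \emph{smallest} graph that accounts for the generators of the subgroup and a given finite set of its relations. This one choice replaces Scott's lemma, the Grushko decomposition, the diagrams and the direct limit.
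\end{enumerate}

In outline, Section \ref{sec: graphs} turns each finite labelled graph $Y$ into a 2-complex $\widehat Y$. Section \ref{sec: bound} bounds the total length of the $w$-cycles of $Y$ in terms of the rank of $\pi_1\widehat Y$ and the number of edges that they cross exactly once. In Section \ref{sec: minimal} we see that a smallest graph has few such edges, and so has bounded size however many relations are imposed; the theorem follows. Section \ref{sec: stackings}, which is not needed for Theorem \ref{thm: main}, applies the same argument to a class of groups whose coherence is left conditional in \cite{LW20}.

\section{Graphs and their 2-complexes}\label{sec: graphs}

A finitely generated subgroup of $G$ involves only finitely many basis elements of $F$, and together with the letters of $w$ these generate a free factor of $G$ of the same form. So we may assume that $F$ has finite rank. We may also assume that $w\neq1$ and, after conjugating $w$ and enlarging $n$, that $w$ is cyclically reduced and not a proper power. The $|w|$ cyclic permutations of $w$ are then distinct elements of $F$.

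Let $\Gamma$ be the rose with $\pi_1\Gamma=F$. A \emph{labelled graph} is a finite, connected, based graph $Y$ with a combinatorial immersion $Y\immerses\Gamma$; vertices of valence one are allowed. From a given vertex of $Y$, a given word can be read along at most one path. Reading labels identifies $\pi_1Y$ with a subgroup of $F$, and a reduced word belongs to this subgroup exactly when it labels a closed path at the base point. Every finitely generated subgroup of $F$ is $\pi_1Y$ for some labelled graph $Y$ \cite[Algorithm 5.4]{Sta}.

\begin{definition}[$w$-cycles]
Let $P$ be the set of vertices of a labelled graph $Y$ at which $w^n$ labels a closed path. Reading $w$ permutes $P$. An orbit of size $d$, which necessarily divides $n$, determines a closed path labelled $w^d$. We regard this path as an oriented circle immersed in $Y$, and call it a \emph{$w$-cycle of degree $d$}. The 2-complex $\widehat Y$ is obtained from $Y$ by attaching, for each $w$-cycle of degree $d$, one disc that runs $n/d$ times around it.
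\end{definition}

Write $S\immerses Y$ for the disjoint union of the $w$-cycles, one for each orbit, and $D=|P|$ for the sum of their degrees. Thus $S$ is divided into $D$ \emph{segments} labelled $w$, one starting over each point of $P$. The \emph{multiplicity} of an edge of $Y$ is the number of its preimages in $S$.

\begin{lemma}\label{lem: kernel}
The kernel of $\pi_1Y\to\pi_1\widehat Y$ is contained in $\ncl{w^n}$, and it contains every $F$-conjugate of $w^n$ that lies in $\pi_1Y$.
\end{lemma}

\begin{proof}
The first assertion holds because each disc has boundary label $w^n$. For the second, write the conjugate as a reduced word $gug^{-1}$, where $u$ is a cyclic permutation of $w^n$. It labels a closed path at the base point. The parts labelled $g$ and $g^{-1}$ run along the same path in opposite directions, so the part labelled $u$ is closed. From a suitable starting point this part reads $w^n$, so it bounds one of the discs.
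\end{proof}

\section{A bound on the total degree}\label{sec: bound}

The free group $F$ has a total order $<$ that is invariant under multiplication on both sides, and hence under conjugation \cite[Chapter 3]{CR}. (Expand each basis element $x_i$ as the non-commutative power series $1+X_i$, list the monomials by degree and then lexicographically, and compare two series at the first coefficient where they differ.) Replacing $w$ by a cyclic permutation does not change $G$, so we assume from now on that $w$ is the least of its cyclic permutations.

By a \emph{fibre} we mean the set of vertices of $S$ over a vertex of $Y$, or the set of edges of $S$ over an edge of $Y$.

\begin{lemma}\label{lem: order}
The fibres can be totally ordered so that the following hold.
\begin{enumerate}[(i)]
\item Two edges over an edge $e$ of $Y$ are ordered in the same way as their endpoints, at either end of $e$.
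\item The first edge of each segment is lowest in its fibre.
\item Some edge of each segment is highest in its fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $s$ of $S$, let $\lambda(s)$ be the cyclic permutation of $w$ read by going forwards from $s$ for $|w|$ steps. It determines the position of $s$ in its segment. Given also the image of $s$ in $Y$, we can read backwards to find the point of $P$ at which the segment starts. So $\lambda$ is injective on each fibre of vertices, and we order the fibre by the values of $\lambda$.

If an edge of $S$, crossed in either direction from $s$ to $t$, reads the letter $x$, then
\[
\lambda(t)=x^{-1}\lambda(s)x .
\]
Distinct edges over $e$ have distinct endpoints at each end of $e$, since $S\to Y$ is an immersion. Conjugation by $x$ preserves $<$, so the two ends of $e$ induce the same order on these edges, which gives (i). The first edge of a segment leaves a vertex where $\lambda$ takes its least possible value $w$, and some edge of the segment leaves a vertex where $\lambda$ takes its greatest possible value. This gives (ii) and (iii).
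\end{proof}

We can now prove a form of the $w$-cycles inequality.

\begin{theorem}\label{thm: count}
If $Y$ has $f$ edges of multiplicity one, then $D\leq b_1(Y)+f$.
\end{theorem}

\begin{proof}
Call a vertex or edge of $S$ \emph{high} if it is highest in its fibre. The high cells correspond bijectively to the cells of the image $Y'$ of $S$ in $Y$. By (i), every edge incident at a high vertex is high. Pairing each high vertex with the edge that leaves it, in the orientation of $S$, we find that
\[
-\chi(Y')=|\{\text{high edges whose initial vertex is not high}\}| .
\]
Now consider the first high edge $\varepsilon$ of a segment, which exists by (iii). If $\varepsilon$ is the first edge of the segment then, by (ii), it is alone in its fibre. This happens for at most $f$ segments. In every other segment the edge before $\varepsilon$ is not high, and so neither is the initial vertex of $\varepsilon$. Hence
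\[
D-f\leq-\chi(Y')\leq b_1(Y')\leq b_1(Y).\qedhere
\]
\end{proof}

The hypothesis $n>1$ enters only in the next step.

\begin{corollary}\label{cor: bound}
If $Y$ has $f$ edges of multiplicity one and $\pi_1\widehat Y$ is generated by $r$ elements, then $D\leq2(r+f)$.
\end{corollary}

\begin{proof}
Let $p$ be a prime dividing $n$. The disc attached to a $w$-cycle of degree one runs $n$ times around it, so its boundary is zero modulo $p$. There are at most $D/2$ other discs. Therefore
\[
r\geq\dim H_1(\widehat Y;\mathbb F_p)\geq b_1(Y)-D/2\geq D/2-f ,
\]
where the last inequality is Theorem \ref{thm: count}.
\end{proof}

\section{Smallest graphs}\label{sec: minimal}

Let $H\leq G$ be generated by the images of reduced words $a_1,\dots,a_r$, of total length $\ell$. Put
\[
A=\langle a_1,\dots,a_r\rangle\leq F,\qquad N=A\cap\ncl{w^n},
\]
so that $H\cong A/N$. If $A\leq\pi_1Y$ then there is a natural homomorphism
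\[
\phi_Y\colon A\to\pi_1\widehat Y ,
\]
and $\ker\phi_Y\subseteq N$ by Lemma \ref{lem: kernel}. Call a labelled graph $Y$ \emph{admissible} if $A\leq\pi_1Y$ and $\phi_Y$ is surjective. We are looking for an admissible graph with $\ker\phi_Y=N$. The point of the next lemma is that its bound does not depend on $T$.

\begin{lemma}\label{lem: minimal}
For every finite set $T\subseteq N$ there is an admissible graph $Y$, with at most $\ell+(r+\ell)|w|$ edges, such that $T\subseteq\ker\phi_Y$.
\end{lemma}

\begin{proof}
Choose conjugates $c_1,\dots,c_q$ of $w^n$ with $T\subseteq\langle c_1,\dots,c_q\rangle$, and take a labelled graph with fundamental group $\langle A,c_1,\dots,c_q\rangle$. By Lemma \ref{lem: kernel} the $c_i$ die in its 2-complex, so this graph is admissible and kills $T$. Among all admissible graphs that kill $T$, let $Y$ have the fewest edges. Let $Y_A\subseteq Y$ be the union of the base point and the closed paths at it labelled $a_1,\dots,a_r$. This subgraph is connected and has at most $\ell$ edges.

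We claim that every edge outside $Y_A$ has multiplicity at least two. Suppose that $e$ is a counterexample. Delete the interior of $e$, and let $Z$ be the component that contains $Y_A$. Define a retraction $\rho\colon Y\to Z$ as follows.
\begin{itemize}
\item If $e$ separates $Y$ then its multiplicity is even, so no $w$-cycle crosses it. Collapse $e$, and everything beyond it, to the endpoint of $e$ in $Z$.
\item If $e$ does not separate $Y$, send it to a path in $Z$ with the same endpoints. If $e$ has multiplicity one, choose this path to be the rest of the $w$-cycle through $e$, run backwards.
\end{itemize}
In both cases, each $w$-cycle of $Y$ either is a $w$-cycle of $Z$, of the same degree, or is sent to a loop that is null-homotopic in $Z$. So $\rho$ induces a surjection $\rho_*\colon\pi_1\widehat Y\to\pi_1\widehat Z$. Since $\rho$ fixes $Y_A$, we have $\phi_Z=\rho_*\circ\phi_Y$. Hence $Z$ is admissible and kills $T$. This contradicts the choice of $Y$, and proves the claim.

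By the claim, at most $\ell$ edges have multiplicity one. Since $\phi_Y$ is surjective, Corollary \ref{cor: bound} gives $D\leq2(r+\ell)$, so $S$ has at most $2(r+\ell)|w|$ edges. By the claim again, at most $(r+\ell)|w|$ edges of $Y$ lie outside $Y_A$.
\end{proof}

The main theorem follows immediately.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Up to isomorphism, only finitely many admissible graphs have at most $\ell+(r+\ell)|w|$ edges. Suppose that for each such $Y$ there were an element $t_Y\in N\smallsetminus\ker\phi_Y$. The finite set $T$ of these elements would contradict Lemma \ref{lem: minimal}. So one of these graphs has $\ker\phi_Y=N$, and then
\[
H\cong A/N\cong\pi_1\widehat Y
\]
is the fundamental group of a finite 2-complex.
\end{proof}

\section{Several relators}\label{sec: stackings}

Now let $\Gamma$ be any finite connected graph, let $w_j\colon C_j\immerses\Gamma$ be immersed combinatorial loops for $1\leq j\leq m$, and put $C=\coprod C_j$. The next definition is from \cite{LW17}.

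\begin{definition}[Good stacking]
A \emph{stacking} is a continuous function $h\colon C\to\mathbb R$ that is injective on the preimage of each point of $\Gamma$. It is \emph{good} if each $C_j$ contains a point that is highest among the points of $C$ with the same image in $\Gamma$, and also a point that is lowest.
\end{definition}

Louder and Wilton observe that their proof would give the following theorem if the groups in question were known to be virtually torsion-free \cite[Section 5]{LW20}. The case of staggered presentations is \cite[Theorem 5.7]{Wi22}. Since we never pass to a finite cover, no such hypothesis is needed.

\begin{theorem}
If $w_1,\dots,w_m$ admit a good stacking and every $n_j>1$, then $\pi_1\Gamma/\ncl{w_1^{n_1},\dots,w_m^{n_m}}$ is coherent.
\end{theorem}

\begin{proof}
Read edge paths in $\Gamma$ in place of words. If two edges of $C$ lie over the same edge of $\Gamma$ then, by continuity, one is above the other along its whole length, endpoints included. So each $C_j$ contains an edge that is highest over its image and an edge that is lowest. Start $w_j$ with a lowest edge.

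Define the $w_j$-cycles of $Y\immerses\Gamma$ using $w_j^{n_j}$, and form $S$, $D$ and $\widehat Y$ from the cycles for all $j$ together. Lemma \ref{lem: kernel} holds for the relators $w_j^{n_j}$, with the same proof. A cell of $S$ is determined by its images in $Y$ and in $C$, so $h$ orders the fibres as in Lemma \ref{lem: order}. Hence Theorem \ref{thm: count} holds too.

It remains to replace Corollary \ref{cor: bound}. Let $k$ be the total number of cycles. Fix $j$, and let $k'$ and $k''$ count the $w_j$-cycles of degree one and of higher degree respectively. Homology modulo a prime dividing $n_j$ gives $b_1(Y)\leq r+k-k'$, so
\[
k+k''\leq D\leq b_1(Y)+f\leq r+k-k'+f .
\]
Thus there are at most $r+f$ cycles for each $j$, and $D\leq(r+f)\sum_j n_j$. As $S$ has at most $D\max_j|w_j|$ edges, the argument of Section \ref{sec: minimal} again bounds the size of a smallest graph independently of $T$, and the conclusion follows as before.
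\end{proof}

\end{document}
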